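\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the Madiman--Nayar--Tkocz theorem]{A short proof of the Madiman--Nayar--Tkocz theorem on the entropy of weighted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madiman, Nayar and Tkocz proved that there are i.i.d.\ symmetric log-concave random variables of variance one such that $h(X_0+(X_1+\dots+X_n)/\sqrt n)>h(X_0+Z)$ for all large $n$, where $Z$ is an independent standard Gaussian. We give a short, self-contained proof. Our example is the Gaussian density times a polynomial of degree six, and the densities of the sums are computed exactly. The proof uses no Edgeworth expansion, local limit theorem or numerical integration.
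\end{abstract}

\maketitle

\section{Introduction}

Write $h(X)=-\int f\log f$ for the entropy of a random variable $X$ with density $f$. Let $X_0,X_1,\dots$ be independent copies of $X$, let $Z$ be an independent standard Gaussian with density $\varphi$, and put
\[
Z_n=\frac{X_1+\dots+X_n}{\sqrt n},\qquad
\Phi(a)=h\Big(\sum_i\sqrt{a_i}\,X_i\Big)\quad\Big(a_i\ge0,\ \sum_i a_i=1\Big).
\]
The function $\Phi$ is \emph{Schur-concave} if $\Phi(a)\ge\Phi(b)$ whenever $a$ is majorized by $b$.

\subsection*{Previous work}
Madiman, Nayar and Tkocz \cite[Theorem 1]{MNT} proved that there is a symmetric log-concave $X$ of variance one such that
\begin{equation}\label{eq:main}
h(X_0+Z_n)>h(X_0+Z)\qquad\text{for all sufficiently large }n,
\end{equation}
and that consequently $\Phi$ is not Schur-concave for this $X$. Their proof rests on two theorems of Bobkov, Chistyakov and G\"otze: an Edgeworth expansion for densities \cite{BCG1}, and a non-uniform local limit theorem from the theory of R\'enyi divergence \cite{BCG2}. It then needs tail estimates with a cutoff of order $\sqrt{\log n}$. It ends with the numerical evaluation of a double integral involving a piecewise cubic perturbation of $\varphi$. I know of no other proof of \eqref{eq:main}.

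Luo \cite{Luo} recently showed that Schur-concavity fails already for two symmetric log-concave summands, disproving a conjecture of Ball, Nayar and Tkocz \cite{BNT}. This strengthens the conclusion about $\Phi$ but, as noted in \cite{Luo}, concerns a different comparison from \eqref{eq:main}.

\subsection*{What is new}
We prove the theorem of \cite{MNT} in full by elementary means, with an explicit density and the exact asymptotics of the gap. Let $H_k=(-1)^k\varphi^{(k)}/\varphi$ be the monic Hermite polynomial of degree $k$.

\begin{theorem}
For every sufficiently small $\e>0$, the function
\[
f=\varphi\cdot(1+4\e^3H_4+8\e H_6)
\]
is a symmetric log-concave probability density of variance one. If $X$ has this density, then
\[
L(\e)=\lim_{n\to\infty}n\,\big[h(X_0+Z_n)-h(X_0+Z)\big]
\]
exists and is positive. In fact $L(\e)=64800\,\e^5+O(\e^6)$ as $\e\to0$. In particular, \eqref{eq:main} holds and $\Phi$ is not Schur-concave.
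\end{theorem}

From \cite{MNT} we keep the idea that the $1/n$ term of the gap is the fourth cumulant times an integral, and that near the Gaussian the signs of these two factors can be chosen separately. Two things make the proof short. First, for our density the convergence as $n\to\infty$ reduces to summing a geometric progression (Step 3). Second, for the perturbation $H_6$ the leading coefficient of the integral is a multiple of a squared norm, so its sign is evident (Step 5).

Hermite perturbations were used for entropy counterexamples by Abbe and Zheng \cite{AZ}, and also in \cite{Luo}. Hermite expansions are a known tool for the central limit theorem in $\chi^2$ distance; see \cite{BCG2}. No result of these papers is needed below.

\section{Hermite polynomials}

Write $\ip uv=\int_\R uv\varphi$ and $\|u\|^2=\ip uu$. We use the textbook identities
\begin{equation}\label{eq:hermite}
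\ip{H_k}{u}=\int_\R u^{(k)}\varphi,\qquad
\ip{H_j}{H_k}=k!\,\delta_{jk},\qquad H_k'=kH_{k-1}.
\end{equation}
The first is integration by parts, for $u$ a polynomial or an exponential.

For a real polynomial $Q(z)=\sum c_kz^k$, put $\widetilde Q=\sum c_kH_k$. Then
\begin{gather}
\int_\R e^{zx}\,\widetilde Q(x)\varphi(x)\,dx=e^{z^2/2}Q(z)\qquad(z\in\C),\label{eq:laplace}\\
\|\widetilde Q\|^2=\sum_k k!\,c_k^2=\frac1\pi\int_\C|Q(z)|^2e^{-|z|^2}\,dA(z),\label{eq:isometry}
\end{gather}
where $dA$ is area measure. For \eqref{eq:laplace}, take $u(x)=e^{zx}$ in \eqref{eq:hermite}. For \eqref{eq:isometry}, which is Bargmann's isometry \cite{Bar} for polynomials, polar coordinates give $\frac1\pi\int_\C z^j\bar z^ke^{-|z|^2}dA=k!\,\delta_{jk}$.

\section{Proof of the theorem}

\subsection*{Step 1: $f$ is a log-concave density}
Write $f=\varphi g$, where $g=1+\e q$ and $q=8H_6+4\e^2H_4$. For $0<\e\le1$, the polynomials $q$ and $q-q''$ have leading term $8x^6$ and uniformly bounded coefficients. They are therefore bounded below, uniformly in $\e$. So for small $\e$ we have $g\ge\frac12$ and $g-g''\ge\frac12$ on $\R$. Hence $f\ge\varphi/2$ and
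\[
(\log f)''=-\frac{g-g''}{g}-\Big(\frac{g'}g\Big)^2<0.
\]
Since $H_4$ and $H_6$ are even and orthogonal to $1$ and $x^2$, the function $f$ is a symmetric probability density of variance one.

In Steps 2--4 we fix such an $\e$, with $\e\le1/384$.

\subsection*{Step 2: the densities of the sums}
Put $Y=(X_0+Z)/\sqrt2$ and $Y_n=(X_0+Z_n)/\sqrt2$, and let
\[
P(z)=1+\e^3z^4+\e z^6,\qquad P_n(z)=P(z)\,P(z/\sqrt n)^n.
\]
By \eqref{eq:laplace}, $\E e^{zX/\sqrt2}=e^{z^2/4}P(z)$. By independence,
\[
\E e^{zY}=e^{z^2/2}P(z),\qquad \E e^{zY_n}=e^{z^2/2}P_n(z).
\]
By \eqref{eq:laplace} again and uniqueness of Fourier transforms, $Y$ and $Y_n$ have densities $\varphi w$ and $\varphi w_n$, where
\[
w=\widetilde P=1+\e^3H_4+\e H_6,\qquad w_n=\widetilde{P_n}.
\]
Moreover $w_n>0$ because $f>0$, and $w\ge\frac12$ because $f*\varphi\ge\frac12\,\varphi*\varphi$.

\subsection*{Step 3: the limit of $n(w_n-w)$}
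For $z\in\C$ let $\zeta=P(z/\sqrt n)$. Factoring $\zeta^n-1$ gives
\[
n\big(P_n(z)-P(z)\big)=P(z)\Big(\e^3z^4+\frac{\e z^6}{n}\Big)\cdot\frac1n\sum_{j=0}^{n-1}\zeta^j .
\]
For fixed $z$, the average on the right tends to $1$, since $\zeta=1+O(n^{-2})$. As $\e\le1/384$, comparing Taylor coefficients gives $|P(z)|\le e^{|z|^2/4}$ on $\C$. Thus $|\zeta|\le e^{|z|^2/(4n)}$, and the average has modulus at most $e^{|z|^2/4}$. It follows that
\[
\big|n(P_n(z)-P(z))-\e^3z^4P(z)\big|^2e^{-|z|^2}
\]
tends to zero pointwise and is bounded by a fixed polynomial in $|z|$ times $e^{-|z|^2/2}$. By dominated convergence and \eqref{eq:isometry},
\begin{equation}\label{eq:limit}
\|n(w_n-w)-\e^3v\|\to0,\qquad\text{where } v=\widetilde{z^4P}=H_4+\e^3H_8+\e H_{10}.
\end{equation}

\subsection*{Step 4: the entropy gap}
Since $\E Y^2=1$, we have $h(Y)=\frac12\log(2\pi e)-\int\varphi w\log w$, and likewise for $Y_n$. Therefore
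\[
h(X_0+Z_n)-h(X_0+Z)=h(Y_n)-h(Y)=-\ip{w_n-w}{\log w}-\int\varphi w_n\log\frac{w_n}{w}.
\]
The inequalities $1-1/t\le\log t\le t-1$, together with $\int\varphi w_n=\int\varphi w=1$, give
\[
0\le\int\varphi w_n\log\frac{w_n}{w}\le\int\varphi\,\frac{(w_n-w)^2}{w}\le2\|w_n-w\|^2 .
\]
The right side is $O(n^{-2})$ by \eqref{eq:limit}. Also $\|\log w\|<\infty$, because $w$ is a polynomial and $w\ge\frac12$. So \eqref{eq:limit} shows that $L(\e)$ exists and
\begin{equation}\label{eq:L}
L(\e)=-\e^3\ip{v}{\log w}.
\end{equation}

\subsection*{Step 5: the sign}
We expand \eqref{eq:L} as $\e\to0$. For $t\ge-\frac12$,
\[
\Big|\log(1+t)-t+\frac{t^2}2\Big|=\Big|\int_0^t\frac{s^2}{1+s}\,ds\Big|\le|t|^3 .
\]
Taking $t=w-1=\e H_6+\e^3H_4$, we obtain
\[
\big\|\log w-\e H_6+\tfrac12\e^2H_6^2\big\|=O(\e^3).
\]
Since $\ip v{H_6}=0$ and $\|v-H_4\|=O(\e)$, this gives
\[
L(\e)=\tfrac12\,\e^5\,\ip{H_4}{H_6^2}+O(\e^6).
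\]
By \eqref{eq:hermite}, derivatives of $H_6$ of different orders are orthogonal. So only the middle term survives in Leibniz's rule:
\[
\ip{H_4}{H_6^2}=\int(H_6^2)^{(4)}\varphi=\binom42\|H_6''\|^2=6\cdot30^2\cdot4!=129600 .
\]
Hence $L(\e)=64800\,\e^5+O(\e^6)$, which is positive for all small $\e>0$. Fixing any such $\e$ proves \eqref{eq:main}.

\medskip
Finally, $h(Y_n)$ tends to $h(Y)$ and eventually exceeds it, so $h(Y_{n+1})<h(Y_n)$ for some $n$. This says that $\Phi(a)<\Phi(b)$ for the vectors
\[
a=\Big(\frac12,\frac1{2(n+1)},\dots,\frac1{2(n+1)}\Big),\qquad
b=\Big(\frac12,\frac1{2n},\dots,\frac1{2n},0\Big)
\]
in $\R^{n+2}$. Since $a$ is majorized by $b$, the function $\Phi$ is not Schur-concave. \qed

\end{document}
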